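\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\D}{\mathrm{d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\ol}{\overline}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of decay for quasilinear Maxwell equations]
{A short proof of exponential decay for quasilinear Maxwell equations
with interior conductivity}
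\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lasiecka, Pokojovy and Schnaubelt showed that small $\cH^3$-solutions of the
quasilinear anisotropic Maxwell system with strictly positive conductivity and
perfectly conducting boundary are global and decay exponentially. We give a short
proof under the same hypotheses. The main point is that the electric charge
solves an ordinary differential equation in each relevant Sobolev space, with a
bounded generator whose spectrum lies in the open left half-plane. Space
regularity then follows from time regularity without localizing the system and
without separate estimates for tangential and normal derivatives. The time
derivatives are controlled by their energy and one correction term.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the theorem of Lasiecka,
Pokojovy and Schnaubelt \cite{LPS} on small electromagnetic fields in a nonlinear
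conducting medium. The medium fills a bounded, simply connected domain
$\Omega\subset\RR^3$, whose boundary $\Gamma$ is perfectly conducting and has the
outer unit normal $\nu$. The electric field $E$ and the magnetic field $H$ obey
\begin{equation}\label{eq:maxwell}
\begin{aligned}
 \partial_t\big(\ep(x,E)E\big)&=\curl H-\sigma(x)E, && t\ge0,\ x\in\Omega,\\
 \partial_t\big(\mu(x,H)H\big)&=-\curl E, && t\ge0,\ x\in\Omega,\\
 E\times\nu&=0,\qquad \nu\cdot\mu(x,H)H=0,\quad && t\ge0,\ x\in\Gamma,\\
 E(0)&=E_0,\qquad H(0)=H_0, && x\in\Omega,
\end{aligned}
\end{equation}
with matrix-valued permittivity $\ep$, permeability $\mu$ and conductivity
$\sigma>0$. The theorem says that small compatible data in $\cH^3$ lead to global
solutions which decay exponentially in $\cH^3$.

For linear material laws, the decay of the energy was shown by Phung \cite{Ph} and
Eller \cite{El}, and there are now short abstract proofs \cite{EKL,Wa}. The
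nonlinear problem requires decay in $\cH^3$, the space in which Spitz \cite{Sp}
established local well-posedness. In \cite{LPS} one first bounds the time
derivatives of the fields in $L^2$, then recovers the space derivatives with
constants independent of time, and concludes by a continuity argument. See also the
lecture notes \cite{Sc}, and \cite{NS,PS} for absorbing boundaries. The recovery of
the space derivatives is the hard step, since $\Gamma$ is characteristic and the
charge $\Div(\ep E)$ is not conserved. It is achieved in \cite[Sections~5 and~6]{LPS}
by means of cut-offs, a moving frame near $\Gamma$, energy estimates for tangential
derivatives with inhomogeneous boundary data, and an iteration over all combinations
of tangential and normal derivatives and components. We know of no earlier proof of
the theorem that avoids this analysis.

We keep the three-step plan of \cite{LPS}, but replace the hard step by one linear
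estimate, Lemma~\ref{lem:electric}. To explain it, let $\ep$ be independent of $E$
and put $L_b=\Div(b\nabla\,\cdot\,)$ with Dirichlet conditions. Split
$E=w+\nabla p$, where $\Div w=0$ and $p=0$ on $\Gamma$. The $\cH^m$-norm of $w$ is
controlled by $\curl E=-\partial_t(\mu H)$ in $\cH^{m-1}$ and by $E$ in $L^2$. The
potential $p$ can be recovered from $w$ and the charge $\rho=\Div(\ep E)$. Now the
continuity equation $\partial_t\rho=-\Div(\sigma E)$ takes the form
\[
 \partial_t\rho+K\rho=\text{terms depending only on }w,\qquad K=L_\sigma L_\ep^{-1}.
\]
The operator $K$ is bounded on $\cH^{m-1}$, and
$\lambda+K=L_{\lambda\ep+\sigma}L_\ep^{-1}$ is invertible for $\re\lambda\ge0$.
Hence $\e^{-tK}$ decays exponentially on $\cH^{m-1}$. This argument is the same for
$m=1,2,3$, and the nonlinearity only adds a quadratic source term.

The first step becomes shorter, too. Since we only need energy estimates for time
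derivatives, the boundary conditions stay homogeneous, and a difference quotient
justifies the top-order energy identity. The observability argument of \cite{LPS},
based on time-dependent vector potentials, is replaced by differentiating the
single function $\int_\Omega\curl\partial_t^2H\cdot\partial_t^2E\dd x$.

Several ingredients have a history. The equation $L_\ep\partial_tp+L_\sigma p=0$ is
pseudoparabolic. Its treatment through a bounded generator on Sobolev spaces,
including exponential decay, goes back to Showalter and Ting \cite{ST}. Our equation
for $\rho$ is a global counterpart of the scalar differential equation for
$\partial_\nu(E\cdot\nu)$ in \cite[Section~5.3]{LPS}. In the linear $L^2$-theory, an
equation with bounded operators on the kernel of $\curl$ is split off in \cite{Wa}.
Correcting the energy by a small cross term is the classical device for damped
waves, cf.\ \cite{EKL}. We use no result of \cite{LPS}. Apart from standard Sobolev
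space calculus and functional analysis, we rely on the local existence theorem of
\cite{Sp}, as does \cite{LPS}, and on three classical elliptic facts.

These tools and the theorem are stated in Section~\ref{sec:setting}.
Section~\ref{sec:energy} treats the time derivatives. In Section~\ref{sec:proof} we
deduce the theorem from a regularity estimate, which is prepared in
Section~\ref{sec:aux} and proved in Section~\ref{sec:reg}.

\section{Setting and main result}\label{sec:setting}

Throughout, $\Omega\subset\RR^3$ is a bounded, simply connected domain with a
$C^5$-boundary $\Gamma$, which need not be connected. We write $\|\cdot\|_m$ for the
norm of the Sobolev space $\cH^m=\cH^m(\Omega)$ of scalar or vector functions, and
$(\cdot,\cdot)$ for the scalar product of $L^2=\cH^0$. Recall that
\begin{equation}\label{eq:green}
 (\curl v,w)=(v,\curl w)\qquad\text{for }v,w\in\cH^1\text{ with }v\times\nu=0
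 \text{ on }\Gamma.
\end{equation}
A field $v\in\cH^1$ is $L^2$-orthogonal to all gradients, written
$v\perp\nabla\cH^1$, if and only if $\Div v=0$ and $v\cdot\nu=0$ on $\Gamma$.

Let $\ep^\D(x,\xi)$ and $\mu^\D(x,\xi)$ be the Jacobians of
$\xi\mapsto\ep(x,\xi)\xi$ and $\xi\mapsto\mu(x,\xi)\xi$, and set
$\ep_0=\ep(\cdot,0)$ and $\mu_0=\mu(\cdot,0)$. The hypotheses of \cite{LPS} are
\begin{equation}\label{ass:coeff}
\begin{gathered}
 \ep,\mu\in C^3(\ol\Omega\times\RR^3,\RR^{3\times3}_\sym),\qquad
 \partial_{\xi_j}\ep,\,\partial_{\xi_j}\mu\in C^3(\ol\Omega\times\RR^3,\RR^{3\times3}),
 \qquad\sigma\in C^3(\ol\Omega,\RR^{3\times3}_\sym),\\
 \ep^\D\text{ and }\mu^\D\text{ are symmetric},\qquad
 \ep_0,\mu_0\ge2\eta I,\qquad\sigma\ge\eta I
\end{gathered}
\end{equation}
for $j\in\{1,2,3\}$ and some $\eta>0$. Suppressing the variable $x$, we abbreviate
\[
 u=(E,H),\qquad a(u)=\diag\big(\ep^\D(E),\mu^\D(H)\big),\qquad
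 \Lambda u=(\curl H-\sigma E,\,-\curl E).
\]
The evolution equations then read $a(u)\partial_tu=\Lambda u$, where $a$ is symmetric
and of class $C^3$. Fix $\tilde\delta>0$ such that $a(x,\xi)\ge\eta I$ for
$x\in\ol\Omega$ and $|\xi|\le\tilde\delta$. Fix $\delta_0\in(0,1]$ such that
$\|v\|_3\le\delta_0$ implies $\|v\|_{L^\infty}\le\tilde\delta/2$. For
$u_0=(E_0,H_0)$ with $\|u_0\|_3\le\delta_0$, the formal time derivatives
$u_0^j=(E_0^j,H_0^j)$ at $t=0$ are
\[
 u_0^1=a(u_0)^{-1}\Lambda u_0,\qquad
 u_0^2=a(u_0)^{-1}\big(\Lambda u_0^1-\partial_\xi a(u_0)[u_0^1]\,u_0^1\big).
\]
We impose the compatibility conditions
\begin{equation}\label{ass:comp}
 \mu(H_0)H_0\perp\nabla\cH^1,\qquad
 E_0\times\nu=E_0^1\times\nu=E_0^2\times\nu=0\quad\text{on }\Gamma.
\end{equation}

We now list the four results that we quote. The first is a special case of
\cite[Theorem~5.3]{Sp}.
\begin{itemize}
\item[(L)] Assume \eqref{ass:coeff}, \eqref{ass:comp} and $\|u_0\|_3\le\delta_0$.
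Then \eqref{eq:maxwell}, without the magnetic boundary condition, has a unique
maximal solution with $|u|<\tilde\delta$ in the space
\[
 G^3=\bigcap\nolimits_{k=0}^3C^k(J,\cH^{3-k}),\qquad J=[0,T_{\max}),\quad
 T_{\max}\in(0,\infty].
\]
If $\|u(t)\|_3\le\delta_0$ for all $t\in J$, then $T_{\max}=\infty$.
\end{itemize}
Next, let $m\in\{1,2,3\}$, and let $b\in C^3(\ol\Omega,\CC^{3\times3})$ satisfy
$\re(b(x)\zeta\cdot\ol\zeta)>0$ for all $x\in\ol\Omega$ and
$\zeta\in\CC^3\setminus\{0\}$.
\begin{itemize}
\item[(D)] The operator
$L_b=\Div(b\nabla\,\cdot\,)\colon\cH^{m+1}\cap\cH^1_0\to\cH^{m-1}$ is an isomorphism.
\item[(N)] Let $b$ be real and symmetric, and $f\in\cH^m$. There is a function
$q\in\cH^1$, unique up to a constant, with $b\nabla q+f\perp\nabla\cH^1$. It belongs
to $\cH^{m+1}$, and $\|\nabla q\|_m\le c\|f\|_m$.
\item[(F)] Let $w\in\cH^m$ and $\Div w=0$. If $w\times\nu=0$ on $\Gamma$, then
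$\|w\|_m\le c(\|\curl w\|_{m-1}+\|w\|_0)$. If $w\cdot\nu=0$ on $\Gamma$, then
$\|w\|_m\le c\|\curl w\|_{m-1}$.
\end{itemize}
Statements (D) and (N) are the Lax--Milgram lemma combined with the regularity theory
of scalar Dirichlet and Neumann problems, see \cite[Chapter~4]{Mc}. The Friedrichs
inequalities (F) are contained in \cite[Corollaries~2.15 and~3.16]{ABDG}. Simple
connectedness enters only through the second of them.

From now on $u$ is the solution from (L). We write $f^{(k)}=\partial_t^kf$ and
\[
 Z(t)=\max_{0\le k\le3}\|u^{(k)}(t)\|_{3-k}.
\]
Constants $c,c_j$ never depend on the data, the solution or the time interval.

We need two forms of the time-differentiated system. For the energy we put $A=a(u)$,
$F_0=0$ and $F_{k+1}=\partial_tF_k-(\partial_tA)u^{(k+1)}$ for $k\le2$, so that
\begin{equation}\label{eq:quasi}
 A\,\partial_tu^{(k)}=\Lambda u^{(k)}+F_k,\qquad E^{(k)}\times\nu=0\ \text{ on }\Gamma,
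 \qquad k\in\{0,1,2\}.
\end{equation}
For the remaining estimates we move the nonlinearity into the terms
$P=(\ep(E)-\ep_0)E$ and $Q=(\mu(H)-\mu_0)H$. For $k\in\{0,1,2\}$ we then have
\begin{align}
 \curl H^{(k)}&=\ep_0E^{(k+1)}+\sigma E^{(k)}+P^{(k+1)},\label{eq:ampere}\\
 \curl E^{(k)}&=-\mu_0H^{(k+1)}-Q^{(k+1)},\label{eq:faraday}\\
 \mu_0H^{(k)}+Q^{(k)}&\perp\nabla\cH^1.\label{eq:gauss}
\end{align}
To see \eqref{eq:gauss}, note that
$\frac{\D}{\D t}(\mu(H)H,\nabla\ph)=-(\curl E,\nabla\ph)=0$ for $\ph\in\cH^2$ by
\eqref{eq:green}. Condition \eqref{ass:comp} and density give the case $k=0$, which
can be differentiated in time. In particular, the magnetic boundary condition in
\eqref{eq:maxwell} holds. The next lemma justifies these differentiations and
contains all nonlinear estimates that we need.

\begin{lem}\label{lem:nonlin}
We have $A\in C^1(J,L^\infty)$, $P,Q\in G^3$, $F_1,F_2\in C^1(J,L^2)$ and
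$F_3\in C(J,L^2)$. At each time with $Z\le1$,
\begin{equation}\label{est:nonlin}
 \|\partial_tA\|_{L^\infty}\le cZ,\qquad
 \|F_k\|_0+\|P^{(k)}\|_{3-k}+\|Q^{(k)}\|_{3-k}\le cZ^2\qquad(0\le k\le3).
\end{equation}
Moreover, $Z(0)\le c_0\|u_0\|_3$.
\end{lem}

\begin{proof}
The claims on $A$ follow from $\cH^2\hookrightarrow L^\infty$. Consider a product of
$l\ge2$ space-time derivatives of components of $u$, each of order between $0$ and
$3$, whose orders add up to at most $4$. The factors of order $0$ or $1$ belong to
$C(J,L^\infty)$. Besides them there is either at most one factor, which lies in
$C(J,L^2)$, or there are two factors of order $2$, which lie in
$C(J,\cH^1)\subset C(J,L^4)$. So the product belongs to $C(J,L^2)$, with $L^2$-norm
at most $cZ^l$. We have
\[
 P=\sum_{j=1}^3\Big(\int_0^1\partial_{\xi_j}\ep(x,sE)\dd s\Big)E_j\,E,
\]
where the integrals are $C^3$-functions of $(x,E)$, and likewise for $Q$. By the
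chain and product rules, $F_1$, $F_2$, $F_3$, $\partial_tF_1$, $\partial_tF_2$ and
the space-time derivatives of $P$ and $Q$ up to order $3$ are thus finite sums of
such products, multiplied by continuous functions of $(x,u)$. Since
$|u|<\tilde\delta$, this gives the asserted regularity and \eqref{est:nonlin}.

Because $\|u_0\|_3\le\delta_0$, the functions $a(u_0)^{-1}$ and $\partial_\xi a(u_0)$
are bounded in $\cH^2$ by a constant. Multiplication is continuous from
$\cH^2\times\cH^j$ to $\cH^j$ for $j\le2$. At $t=0$, equation \eqref{eq:quasi}
therefore yields
\begin{gather*}
 \|u^{(1)}\|_2\le c\|u_0\|_3,\qquad
 \|u^{(2)}\|_1\le c\big(1+\|u^{(1)}\|_2\big)\|u^{(1)}\|_2,\\
 \|u^{(3)}\|_0\le c\big(1+\|u^{(1)}\|_2\big)\|u^{(2)}\|_1+c\|u^{(1)}\|_2^3.
\end{gather*}
The last claim follows since $\|u_0\|_3\le1$.
\end{proof}

The following result is Theorem~2.2 of \cite{LPS}. We prove it in
Section~\ref{sec:proof}.

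\begin{thm}\label{thm:main}
Let $\Omega\subset\RR^3$ be a bounded, simply connected $C^5$-domain, and assume
\eqref{ass:coeff}. There are constants $r,M,\omega>0$ with the following property.
If $u_0=(E_0,H_0)\in\cH^3$ satisfies $\|u_0\|_3\le r$ and \eqref{ass:comp}, then the
solution of \eqref{eq:maxwell} is global, and
\[
 \max_{0\le k\le3}\big(\|\partial_t^kE(t)\|_{3-k}^2+\|\partial_t^kH(t)\|_{3-k}^2\big)
 \le M\e^{-2\omega t}\,\|(E_0,H_0)\|_3^2\qquad\text{for all }t\ge0.
\]
\end{thm}

For $T\in J$ and a rate $\omega>0$, to be fixed in Section~\ref{sec:proof}, we define
\begin{equation}\label{def:N}
 [v]_m=\max_{0\le t\le T}\e^{\omega t}\|v(t)\|_m,\qquad
 N_m=\max_{0\le k\le3-m}[u^{(k)}]_m,\qquad
 N=N(T)=\max_{0\le m\le3}N_m.
\end{equation}
Thus $N_0$ involves only time derivatives, whereas
$N(T)=\max_{0\le t\le T}\e^{\omega t}Z(t)$. In estimates for these quantities the
constants may depend on $\omega$, but not on $T$.

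\section{Energy and observability-type estimates}\label{sec:energy}

In this section we assume that $Z\le1$ on $[0,T]$, and all estimates are meant on
this interval. The energy and the dissipation are
\[
 e=\frac12\sum_{k=0}^3\big(Au^{(k)},u^{(k)}\big),\qquad
 d=\sum_{k=0}^3\big(\sigma E^{(k)},E^{(k)}\big).
\]
They are comparable to $\sum_k\|u^{(k)}\|_0^2$ and $\sum_k\|E^{(k)}\|_0^2$,
respectively.

\begin{prop}\label{prop:energy}
The function $e$ is continuously differentiable, and $e'+d\le cZ^3$.
\end{prop}

\begin{proof}
Suppose that $v=(v_E,v_H)\in C^1([0,T],L^2)\cap C([0,T],\cH^1)$ satisfies
$A\partial_tv=\Lambda v+F$ and $v_E\times\nu=0$ on $\Gamma$. Then
$(\Lambda v,v)=-(\sigma v_E,v_E)$ by \eqref{eq:green}. As $A$ is symmetric, we obtain
\begin{equation}\label{eq:energy}
 \tfrac12(Av,v)\Big|_0^t+\int_0^t(\sigma v_E,v_E)\dd s
 =\int_0^t\big(\tfrac12(\partial_tA)v+F,\,v\big)\dd s.
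\end{equation}
By \eqref{eq:quasi}, this applies to $v=u^{(k)}$ and $F=F_k$ for $k\le2$.

For $k=3$, let $\Delta_hf=h^{-1}(f(\cdot+h)-f)$ with $0<h<T_{\max}-T$. Applying
$\Delta_h$ to \eqref{eq:quasi} with $k=2$, we see that \eqref{eq:energy} holds for
\[
 v=\Delta_hu^{(2)},\qquad F=\Delta_hF_2-(\Delta_hA)\,u^{(3)}(\cdot+h).
\]
By Lemma~\ref{lem:nonlin}, these functions tend to $u^{(3)}$ and
$\partial_tF_2-(\partial_tA)u^{(3)}=F_3$ in $C([0,T],L^2)$ as $h\to0$. Hence
\eqref{eq:energy} is also true for $v=u^{(3)}$ and $F=F_3$. The integrands are
continuous in time. We sum over $k$, differentiate, and use \eqref{est:nonlin}.
\end{proof}

The dissipation does not contain the magnetic field. Except for $H^{(3)}$, this field
is controlled by a stationary estimate. Estimates of this kind are well known, see
\cite{We}. For $m=1$ the reduction to a Neumann problem also appears in
\cite[Proposition~5.1]{LPS}.

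\begin{lem}\label{lem:magnetic}
Let $m\in\{1,2,3\}$ and $v,g\in\cH^m$ with $\mu_0v+g\perp\nabla\cH^1$. Then
\[
 \|v\|_m\le c\big(\|\curl v\|_{m-1}+\|g\|_m\big).
\]
\end{lem}

\begin{proof}
By (N) with $b=I$, we can write $v=w+\nabla q$ with $q\in\cH^{m+1}$ and
$w\perp\nabla\cH^1$. Then (F) gives $\|w\|_m\le c\|\curl v\|_{m-1}$. Since
$\mu_0\nabla q+(\mu_0w+g)\perp\nabla\cH^1$, statement (N) with $b=\mu_0$ gives
$\|\nabla q\|_m\le c(\|w\|_m+\|g\|_m)$.
\end{proof}

Because of \eqref{eq:gauss}, we may take $v=H^{(k)}$ and $g=Q^{(k)}$. Together with
\eqref{eq:ampere} and \eqref{est:nonlin}, this shows
\begin{equation}\label{est:H}
 \|H^{(k)}\|_m\le c\big(\|E^{(k+1)}\|_{m-1}+\|E^{(k)}\|_{m-1}+Z^2\big)
 \qquad\text{for }m\ge1,\ k+m\le3.
\end{equation}
The missing term $H^{(3)}$ is produced by the derivative of
\[
 \Phi=\big(\curl H^{(2)},E^{(2)}\big).
\]

\begin{prop}\label{prop:cross}
The function $\Phi$ is continuously differentiable, and there are constants
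$\gamma,c_1>0$ such that
\[
 |\Phi|\le c_1(e+Z^3)\qquad\text{and}\qquad\Phi'+\gamma e\le c_1(d+Z^3).
\]
\end{prop}

\begin{proof}
Formula \eqref{eq:green} implies
\[
 \Phi(t+h)-\Phi(t)=\big(\curl H^{(2)}(t+h),E^{(2)}(t+h)-E^{(2)}(t)\big)
 +\big(H^{(2)}(t+h)-H^{(2)}(t),\curl E^{(2)}(t)\big).
\]
Since $u^{(2)}\in C^1(J,L^2)\cap C(J,\cH^1)$, the function $\Phi$ has the continuous
derivative
\[
 \Phi'=\big(\curl H^{(2)},E^{(3)}\big)+\big(H^{(3)},\curl E^{(2)}\big).
\]
By \eqref{eq:ampere} and \eqref{est:nonlin} we have
$\|\curl H^{(2)}\|_0\le c(d^{1/2}+Z^2)$. So $|\Phi|$ and the first summand of $\Phi'$
are at most $c(d+Z^3)$. As $d\le ce$, the first claim follows. By \eqref{eq:faraday}
and \eqref{est:nonlin}, the second summand is at most
$-2\eta\|H^{(3)}\|_0^2+cZ^3$. Hence
\[
 \Phi'+2\eta\|H^{(3)}\|_0^2\le c(d+Z^3).
\]
Finally, \eqref{est:H} with $m=1$ and $k\le2$ yields
$e\le c(\|H^{(3)}\|_0^2+d+Z^3)$, which gives the second claim.
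\end{proof}

\begin{cor}\label{cor:time}
There is a number $\omega_1>0$, depending only on $\Omega$ and the coefficients, such
that $N_0\le c\,(Z(0)+N^{3/2})$ for $\omega\in(0,\omega_1]$.
\end{cor}

\begin{proof}
Set $\kappa=1/(2c_1)$, $\omega_1=\kappa\gamma/3$ and $V=e+\kappa\Phi$.
Propositions~\ref{prop:energy} and~\ref{prop:cross} show that
\[
 |V-e|\le\tfrac12(e+Z^3),\qquad V'+\kappa\gamma e\le cZ^3.
\]
In particular $2\omega V\le\kappa\gamma e+\omega Z^3$, and so
$(\e^{2\omega t}V)'\le c\,\e^{2\omega t}Z^3\le cN^3\e^{-\omega t}$. We integrate and
use $e\le2V+Z^3$ and $V(0)\le cZ(0)^2$. The result is
$\e^{2\omega t}e(t)\le c(Z(0)^2+N^3)$ for $t\le T$.
\end{proof}

\section{Higher-order bounds and proof of Theorem~\ref{thm:main}}\label{sec:proof}

To close the estimate in Corollary~\ref{cor:time}, we have to bound $N$ by $N_0$. The
next result does this. Its proof is given in Sections~\ref{sec:aux}
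and~\ref{sec:reg}.

\begin{prop}\label{prop:reg}
There is a number $\omega_2>0$, depending only on $\Omega$ and the coefficients, such
that
\[
 N\le c\,\big(Z(0)+N_0+N^2\big)
\]
whenever $\omega\in(0,\omega_2]$ and $Z\le1$ on $[0,T]$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\omega=\min\{\omega_1,\omega_2\}$. By Proposition~\ref{prop:reg},
Corollary~\ref{cor:time} and Lemma~\ref{lem:nonlin}, there is a constant
$C\ge\max\{1,c_0\}$ such that
\[
 N(T)\le C\big(\|u_0\|_3+N(T)^{3/2}\big)\qquad\text{for all }T\in J
 \text{ with }N(T)\le1.
\]
Set $\delta=\min\{\delta_0,(2C)^{-2}\}$ and $r=\delta/(4C)$, and let
$\|u_0\|_3\le r$. If $N(T)\le\delta$, the superlinear term can be absorbed, so that
\begin{equation}\label{est:final}
 N(T)\le2C\|u_0\|_3\le\delta/2.
\end{equation}
The continuous function $T\mapsto N(T)$ therefore takes no value in
$(\delta/2,\delta]$. Since $N(0)=Z(0)\le\delta/4$, inequality \eqref{est:final} holds
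for all $T\in J$. In particular $\|u(t)\|_3\le\delta_0$ on $J$, and (L) gives
$T_{\max}=\infty$. Now \eqref{est:final} is the assertion with $M=4C^2$.
\end{proof}

\section{Auxiliary results: relaxation of the charge}\label{sec:aux}

This section is purely linear. Let $m\in\{1,2,3\}$. By (D), the operator
$K=L_\sigma L_{\ep_0}^{-1}$ is bounded on $\cH^{m-1}$. The first lemma belongs to the
theory of pseudoparabolic equations, cf.\ \cite{ST}.

\begin{lem}\label{lem:K}
There is a number $\omega_2>0$ such that
$\|\e^{-tK}\rho\|_{m-1}\le c\,\e^{-2\omega_2t}\|\rho\|_{m-1}$ for all $t\ge0$,
$m\in\{1,2,3\}$ and $\rho\in\cH^{m-1}$.
\end{lem}

\begin{proof}
We work with complex scalars. Let $\re\lambda\ge0$ and $b=\lambda\ep_0+\sigma$. Since
$\ep_0$ and $\sigma$ are real and symmetric,
\[
 \re(b\zeta\cdot\ol\zeta)=(\re\lambda)\,\ep_0\zeta\cdot\ol\zeta
 +\sigma\zeta\cdot\ol\zeta\ge\eta|\zeta|^2\qquad\text{for }\zeta\in\CC^3.
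\]
By (D), the operator $\lambda+K=L_bL_{\ep_0}^{-1}$ is invertible on $\cH^{m-1}$. The
spectrum of the bounded operator $-K$ is thus a compact subset of the open left
half-plane. Enclose it, for all three values of $m$, by a contour $\mathcal C$ in this
half-plane, and choose $\omega_2>0$ with $\re\lambda\le-2\omega_2$ on $\mathcal C$.
The claim follows from
$\e^{-tK}=\frac1{2\pi\mathrm i}\int_{\mathcal C}\e^{\lambda t}(\lambda+K)^{-1}\dd\lambda$.
\end{proof}

We can now prove the electric counterpart of Lemma~\ref{lem:magnetic}. The continuity
equation takes the place of the divergence constraint, and the weighted norms from
\eqref{def:N} take the place of the Sobolev norms.

\begin{lem}\label{lem:electric}
Let $m\in\{1,2,3\}$ and $\omega\in(0,\omega_2]$. Suppose that
$v,g\in C([0,T],\cH^m)$ satisfy $v\times\nu=0$ on $\Gamma$ and, in the sense of
distributions,
\begin{equation}\label{eq:continuity}
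 \partial_t\Div(\ep_0v+g)+\Div(\sigma v)=0.
\end{equation}
Then, with a constant independent of $T$,
\[
 [v]_m\le c\big(\|v(0)\|_m+[\curl v]_{m-1}+[v]_0+[g]_m\big).
\]
\end{lem}

\begin{proof}
Using (D) with $b=I$, set $p=L_I^{-1}\Div v\in C([0,T],\cH^{m+1}\cap\cH^1_0)$ and
$w=v-\nabla p$. Then $\Div w=0$ and $\curl w=\curl v$. Since $p$ vanishes on $\Gamma$,
we also have $w\times\nu=0$ and $(w,\nabla p)=0$, whence $\|w\|_0\le\|v\|_0$. So (F)
yields
\begin{equation}\label{est:w}
 [w]_m\le c\big([\curl v]_{m-1}+[v]_0\big).
\end{equation}
Put $\rho=\Div(\ep_0v+g)$ and $\psi=\Div(\ep_0w+g)$. Then
$p=L_{\ep_0}^{-1}(\rho-\psi)$. By \eqref{eq:continuity}, the function $\rho$ belongs
to $C^1([0,T],\cH^{m-1})$ and satisfies $\rho'=-L_\sigma p-\Div(\sigma w)$. This
means that
\[
 \rho'+K\rho=f,\qquad f=K\psi-\Div(\sigma w).
\]
Here $[\psi]_{m-1}+[f]_{m-1}\le c([w]_m+[g]_m)$. Duhamel's formula and
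Lemma~\ref{lem:K} imply
\begin{align*}
 \e^{\omega t}\|\rho(t)\|_{m-1}
 &\le c\|\rho(0)\|_{m-1}+c\,[f]_{m-1}\int_0^t\e^{-\omega_2(t-s)}\dd s\\
 &\le c\big(\|v(0)\|_m+[w]_m+[g]_m\big).
\end{align*}
Finally, $v=w+\nabla L_{\ep_0}^{-1}(\rho-\psi)$ and (D) give
$[v]_m\le[w]_m+c([\rho]_{m-1}+[\psi]_{m-1})$. It remains to insert the preceding
bounds and \eqref{est:w}.
\end{proof}

\section{The regularity result: proof of Proposition~\ref{prop:reg}}\label{sec:reg}

Take $\omega_2$ from Lemma~\ref{lem:K}. Let $m\in\{1,2,3\}$ and $0\le k\le3-m$. Note
that $[u^{(k)}]_{m-1}$ and $[u^{(k+1)}]_{m-1}$ are both at most $N_{m-1}$. For the
magnetic field, \eqref{est:H} gives
\[
 [H^{(k)}]_m\le c\big(N_{m-1}+N^2\big).
\]
For the electric field, we take the divergence of \eqref{eq:ampere}. The result is
\eqref{eq:continuity} with $v=E^{(k)}$ and $g=P^{(k)}$. Both functions belong to
$C([0,T],\cH^m)$, and $E^{(k)}\times\nu=0$ on $\Gamma$. Lemma~\ref{lem:electric},
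\eqref{eq:faraday} and \eqref{est:nonlin} thus give
\begin{align*}
 [E^{(k)}]_m&\le c\big(Z(0)+[H^{(k+1)}]_{m-1}+[Q^{(k+1)}]_{m-1}+[E^{(k)}]_0
 +[P^{(k)}]_m\big)\\
 &\le c\big(Z(0)+N_{m-1}+N^2\big).
\end{align*}
Taking the maximum over $k$, we arrive at
\[
 N_m\le c\big(Z(0)+N_{m-1}+N^2\big).
\]
Applying this inequality for $m=1,2,3$ in turn, we obtain $N\le c(Z(0)+N_0+N^2)$.
This proves Proposition~\ref{prop:reg} and completes the proof of
Theorem~\ref{thm:main}.\qed

\end{document}
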